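\documentclass[11pt,leqno]{amsart}

\usepackage[a4paper, margin=24mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{TheoremAlph}{Theorem}
\renewcommand{\theTheoremAlph}{\Alph{TheoremAlph}}

\theoremstyle{definition}
\newtheorem*{Definition*}{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cdot}{\boldsymbol{\cdot}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\regRep}{\mathrm{\underline{Re}p}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\Ver}{\mathrm{Ver}}
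\newcommand{\pr}{\mathrm{pr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Cmin}{C_{\mathrm{min}}}

\title[Linkage and translation by d\'evissage]{Linkage and translation for tensor products\\by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a simple algebraic group in characteristic $\ell$ or a quantum group at an $\ell$-th root of unity, with $\ell$ at least the Coxeter number. J.~Gruber proved that tensor products of $\G$-modules obey a linkage principle and a translation principle modulo singular modules, and that the quotient of $\Rep(\G)$ by these modules factors as $\Ver(\G)\boxtimes\regRep_0(\G)$. We give a short proof of these theorems. The idea is that, modulo singular modules, the principal block is generated by the trivial module, and tensoring with the trivial module preserves linkage classes. The proof needs neither tensor products of complexes nor the structure theory of minimal complexes.
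\end{abstract}

\maketitle

\section*{Introduction}

Tensoring with a module in the principal block of an algebraic group or a quantum group usually mixes the blocks. J.~Gruber \cite{Gru24} discovered that the mixing disappears once certain direct summands, which he calls singular, are discarded. He also showed that the remaining summands of any tensor product can be read off from the principal block and the Verlinde fusion rules. The purpose of this note is to prove his results by reduction to the case where one tensor factor is the trivial module. We begin by stating them.

There are two settings, which we treat together.
\smallbreak
\noindent
\begin{tabular}{p{0.23\textwidth}p{0.7\textwidth}}
\textbf{The modular case} & The field $\kk$ is algebraically closed of characteristic $\ell>0$, and $\G$ is a simply connected simple algebraic group over $\kk$. Modules are rational. \\[1mm]
\textbf{The quantum case} & The field $\kk$ is $\C$, and $\G$ is Lusztig's quantum group for a simple Lie algebra at a primitive $\ell$-th root of unity, with $\ell$ odd (and prime to $3$ in type $\mathrm{G}_2$). Modules are of type $1$.
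\end{tabular}
\smallbreak
\noindent
Throughout, $\ell$ is at least the Coxeter number $h$, all $\G$-modules are finite-dimensional, and $\Rep(\G)$ is the category that they form. Let $X\supseteq X^+$ be the sets of weights and of dominant weights, let $C_\mathrm{fund}$ be the fundamental alcove, and put
\[ \Lambda = C_\mathrm{fund}\cap X, \qquad \overline{\Lambda}=\overline{C}_\mathrm{fund}\cap X . \]
We denote the linkage classes by $\Rep_\lambda(\G)$, for $\lambda\in\overline\Lambda$, the translation functors by $T_\lambda^\mu$, and the indecomposable tilting modules by $T(\lambda)$, for $\lambda\in X^+$. A direct sum of modules $T(\lambda)$ with $\lambda\notin\Lambda$ is called \emph{negligible}. The quotient of the category $\Tilt(\G)$ of tilting modules by the negligible ones is the Verlinde category $\Ver(\G)$. For $\lambda,\mu,\nu\in\Lambda$, let $c_{\lambda,\mu}^\nu$ be the multiplicity of $T(\nu)$ as a direct summand of $T(\lambda)\otimes T(\mu)$. Finally, each $\G$-module $M$ is represented in the derived category by a minimal complex $\Cmin(M)$ of tilting modules (see Subsection \ref{subsec:complexes}).

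\begin{Definition*}[\cite{Gru24}]
A $\G$-module $M$ is \emph{singular} when $\Cmin(M)$ is negligible in every degree, and \emph{regular} when it is not. The \emph{regular part} $M_\reg$ is the sum of the regular summands in a decomposition of $M$ into indecomposables.
\end{Definition*}

The \emph{regular quotient} $\regRep(\G)$ is obtained from $\Rep(\G)$ by factoring out the homomorphisms that pass through a singular module. The modules with regular part in $\Rep_0(\G)$ form a full subcategory $\regRep_0(\G)$ of it. The following are Theorems A, B and C of \cite{Gru24}.

\begin{TheoremAlph}\label{thm:A}
If $\lambda\in\Lambda$, $M\in\Rep_0(\G)$ and $N\in\Rep_\lambda(\G)$, then $(M\otimes N)_\reg\in\Rep_\lambda(\G)$.
\end{TheoremAlph}

\begin{TheoremAlph}\label{thm:B}
If $\lambda,\mu\in\Lambda$ and $M,N\in\Rep_0(\G)$, then
\[ \big(T_0^\lambda M\otimes T_0^\mu N\big)_\reg \cong \bigoplus_{\nu\in\Lambda} T_0^\nu\big((M\otimes N)_\reg\big)^{\oplus c_{\lambda,\mu}^\nu} . \]
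\end{TheoremAlph}

\begin{TheoremAlph}\label{thm:C}
The $\kk$-linear monoidal categories $\Ver(\G)\boxtimes\regRep_0(\G)$ and $\regRep(\G)$ are equivalent.
\end{TheoremAlph}

The substance of these results lies in Theorem \ref{thm:A} and in the fact that singular modules form a tensor ideal. Gruber's proof, the only one known to us, resolves both tensor factors and draws on a calculus of minimal complexes developed in \cite{Gru22a,Gru22b}. It uses that $\Cmin$ is additive, that $\Cmin(M)$ splits off every tilting complex representing $M$, that $\Cmin(M\otimes N)$ splits off $\Cmin(M)\otimes\Cmin(N)$, and that $\Cmin$ respects linkage classes \cite[Lemmas 2.1, 2.2 and 3.4]{Gru24}.

We replace all of this by one principle: \emph{an exact functor that takes singular values on tilting modules takes only singular values}. For Theorem \ref{thm:A}, fix $N$ and regard the part of $M\otimes N$ outside $\Rep_\lambda(\G)$ as an exact functor of $M\in\Rep_0(\G)$. The only non-negligible indecomposable tilting module in $\Rep_0(\G)$ is $\kk$, and there the functor vanishes because $\kk\otimes N=N$. The same d\'evissage gives the ideal property. Apart from classical linkage and translation and the braiding, our inputs are the facts on which the definitions of $\Ver(\G)$ and $\Cmin(M)$ already rest.

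Several ingredients have precedents. Gruber proved that singular modules have the two-out-of-three property, and he used a d\'evissage along $\Cmin(M)$ to characterize the ideal that they form \cite[Lemmas 2.3 and 2.4]{Gru22b}. Our principle could be deduced from that property; we prove it directly, by exhibiting the singular modules as the kernel of a triangulated functor. The construction of this functor is a standard one. In the modular case with $\ell>h$, J.~Baine, T.~Fell, A.~Romanov, A.~Sherman and G.~Williamson \cite[Proposition 5.10]{BFRSW} have already described the singular modules as a kernel, using restriction to a regular unipotent subgroup scheme. The passage from Theorem \ref{thm:A} to Theorems \ref{thm:B} and \ref{thm:C} is formal, and there we follow the ideas of \cite{Gru24} in a shorter form. None of the lemmas just mentioned is assumed below.

Section \ref{sec:preliminaries} lists the standard results that we use. The d\'evissage is set up in Section \ref{sec:singular}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:linkage}, together with their functorial forms, and Theorem \ref{thm:C} is proved in Section \ref{sec:decomposition}.

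\section{Preliminaries}\label{sec:preliminaries}

Our general reference is \cite{Jan03}, with Appendix H for the quantum case. The category $\Rep(\G)$ is a highest weight category with simple objects $L(\lambda)$, for $\lambda\in X^+$. Its tensor product is exact in each variable and braided; see \cite[Chapter 32]{Lus93} for the quantum braiding.

\subsection{Linkage and translation}

Let $\Phi$ be the root system, $W_\mathrm{fin}$ its Weyl group and $\rho$ the half-sum of the positive roots. The group $X\rtimes W_\mathrm{fin}$ and its normal subgroup $W_\mathrm{aff}=\Z\Phi\rtimes W_\mathrm{fin}$ act on $X\otimes\mathbb{R}$ by $t_\gamma w\Cdot x=w(x+\rho)-\rho+\ell\gamma$. The alcove $C_\mathrm{fund}$ is cut out by the inequalities $0<(x+\rho,\alpha^\vee)<\ell$, for all positive roots $\alpha$. Each $W_\mathrm{aff}$-orbit in $X$ meets $\overline\Lambda$ exactly once, and $0\in\Lambda\subseteq X^+$ since $\ell\geq h$.

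For $\lambda\in\overline\Lambda$, the category $\Rep_\lambda(\G)$ consists of the modules whose composition factors have highest weights in $W_\mathrm{aff}\Cdot\lambda$. The \emph{linkage principle} says that
\[ \Rep(\G)=\bigoplus_{\lambda\in\overline\Lambda}\Rep_\lambda(\G) . \]
We view the projections $\pr_\lambda$ as exact endofunctors of $\Rep(\G)$. For $\lambda,\mu\in\Lambda$, one sets
\[ T_\lambda^\mu=\pr_\mu\big(L(\delta)\otimes-\big)\colon\Rep_\lambda(\G)\longrightarrow\Rep_\mu(\G), \]
where $\delta$ is the dominant $W_\mathrm{fin}$-conjugate of $\mu-\lambda$. The \emph{translation principle} says that $T_\lambda^\mu$ and $T_\mu^\lambda$ are quasi-inverse equivalences. See \cite[II.7.3 and II.7.9]{Jan03}, and \cite{APW91,And03} for quantum groups.

\subsection{Tilting modules}\label{subsec:tilting}

Every tilting module is a direct sum of modules $T(\lambda)$, and $T(\lambda)$ lies in the same linkage class as $L(\lambda)$. For $\lambda\in\Lambda$ we have $T(\lambda)=L(\lambda)$. In particular,
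\[ T(0)=\kk \qquad\text{and}\qquad T_0^\lambda=\pr_\lambda\big(T(\lambda)\otimes-\big) . \]
A tensor product of two tilting modules is tilting \cite{Don85,Mat90,Par94}, and it is negligible if one of the factors is negligible \cite{GM94,AP95}. This is what makes $\Ver(\G)$, the quotient of $\Tilt(\G)$ by the homomorphisms that factor through a negligible module, a monoidal category.

By the Krull--Schmidt theorem, a tilting module vanishes in $\Ver(\G)$ exactly when it is negligible. Hence every object of $\Ver(\G)$ is a direct sum of objects $T(\lambda)$ with $\lambda\in\Lambda$, and Schur's lemma gives
\begin{equation}\label{eq:schur}
\dim\Hom_{\Ver(\G)}\big(T(\lambda),T(\mu)\big)=\delta_{\lambda,\mu} \qquad (\lambda,\mu\in\Lambda).
\end{equation}

\subsection{Tilting complexes}\label{subsec:complexes}

The natural functor
\begin{equation}\label{eq:derived}
K^b\big(\Tilt(\G)\big)\longrightarrow D^b\big(\Rep(\G)\big)
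\end{equation}
is a triangulated equivalence; compare \cite[Section 1.5]{BBM04}. Indeed, it is fully faithful because there are no extensions of positive degree between tilting modules. Its essential image contains every $L(\lambda)$ by induction on $\lambda$, because $L(\lambda)$ occurs once in $T(\lambda)$ and all other composition factors have smaller highest weight.

A bounded complex of tilting modules is \emph{minimal} if, after decomposing its terms into indecomposables, no matrix entry of a differential is an isomorphism. Invertible entries can be removed one at a time by Gaussian elimination, so every $\G$-module $M$ is isomorphic in $D^b\big(\Rep(\G)\big)$ to a minimal complex $\Cmin(M)$. We do not need its uniqueness: Lemma \ref{lem:kernel} holds for any choice.

\section{Singular \texorpdfstring{$\G$}{G}-modules}\label{sec:singular}

Compose a quasi-inverse of \eqref{eq:derived} with the termwise quotient functor, to obtain a triangulated functor
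\[ \sigma\colon D^b\big(\Rep(\G)\big)\longrightarrow K^b\big(\Tilt(\G)\big)\longrightarrow K^b\big(\Ver(\G)\big) . \]

\begin{Lemma}\label{lem:kernel}
A $\G$-module $M$ is singular if and only if $\sigma(M)=0$. In particular, singular modules are closed under direct sums and direct summands, and a tilting module is singular if and only if it is negligible.
\end{Lemma}
\begin{proof}
Consider a matrix entry $T(\lambda)\to T(\mu)$ of a differential of $\Cmin(M)$. If $\lambda,\mu\in\Lambda$, it is a non-invertible map between simple modules, hence zero. Otherwise its source or its target vanishes in $\Ver(\G)$. So the image of $\Cmin(M)$ in $K^b\big(\Ver(\G)\big)$, which is isomorphic to $\sigma(M)$, has zero differential. Such a complex is contractible exactly when all of its terms vanish, that is, when all terms of $\Cmin(M)$ are negligible.
\end{proof}

The next lemma is the principle announced in the introduction.

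\begin{Lemma}[D\'evissage]\label{lem:devissage}
Let $F$ be an exact endofunctor of $\Rep(\G)$. If $F$ sends each term of $\Cmin(M)$ to a singular module, then $F(M)$ is singular. In particular, if $F\big(T(\mu)\big)$ is singular for all $\mu\in X^+$, then $F(M)$ is singular for all $M$.
\end{Lemma}
\begin{proof}
By exactness, $F(M)\cong F\big(\Cmin(M)\big)$ in the derived category. A bounded complex is built from shifts of its terms by finitely many cones. Since $\sigma$ kills the terms of $F\big(\Cmin(M)\big)$, it kills $F(M)$.
\end{proof}

\begin{Corollary}\label{cor:ideal}
Let $N$ be any $\G$-module.
\begin{enumerate}
\item If $M$ is singular, then so is $M\otimes N\cong N\otimes M$.
\item If $\nu\in\overline\Lambda\setminus\Lambda$, then $\pr_\nu N$ is singular.
\end{enumerate}
\end{Corollary}
\begin{proof}
Let $T$ be a negligible tilting module and let $\nu\in\overline\Lambda\setminus\Lambda$. The functors $T\otimes-$ and $\pr_\nu$ send all tilting modules to negligible ones, so $T\otimes N$ and $\pr_\nu N$ are singular by Lemma \ref{lem:devissage}. For singular $M$, the functor $-\otimes N$ therefore sends each term of $\Cmin(M)$ to a singular module, and the lemma applies again.
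\end{proof}

By part (1), the tensor product and its braiding descend to $\regRep(\G)$. The following standard argument brings us back from the quotient to modules.

\begin{Lemma}\label{lem:regularpart}
Two $\G$-modules $M$ and $N$ are isomorphic in $\regRep(\G)$ if and only if $M_\reg\cong N_\reg$.
\end{Lemma}
\begin{proof}
As $M\cong M_\reg$ in $\regRep(\G)$, we may assume that $M=M_\reg$, and likewise that $N=N_\reg$. Suppose that $f\colon M\to N$ and $g\colon N\to M$ become mutually inverse in $\regRep(\G)$. Then $\id_M-gf$ factors through a module that has no indecomposable summand in common with $M$, so it lies in the radical of $\End_\G(M)$. Thus $gf$ is invertible. By symmetry so is $fg$, and $f$ is an isomorphism. The converse is clear.
\end{proof}

\section{Linkage and translation for tensor products}\label{sec:linkage}

We first prove Theorem \ref{thm:A}, in the following form.

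\begin{Theorem}\label{thm:linkage}
Let $\lambda\in\Lambda$, $M\in\Rep_0(\G)$ and $N\in\Rep_\lambda(\G)$. Then $\pr_\nu(M\otimes N)$ is singular for all $\nu\in\overline\Lambda\setminus\{\lambda\}$. Hence $(M\otimes N)_\reg\in\Rep_\lambda(\G)$, and the inclusion of and the projection onto $\pr_\lambda(M\otimes N)$ are invertible in $\regRep(\G)$.
\end{Theorem}
\begin{proof}
We apply Lemma \ref{lem:devissage} to $F=\pr_\nu\big(\pr_0(-)\otimes N\big)$. If $\mu\notin\Lambda$, then $F\big(T(\mu)\big)$ is a direct summand of $T(\mu)\otimes N$, which is singular by Corollary \ref{cor:ideal}. If $\mu\in\Lambda\setminus\{0\}$, then $\pr_0T(\mu)=0$. Finally, $F\big(T(0)\big)=\pr_\nu N=0$.
\end{proof}

In particular, $\regRep_0(\G)$ is a monoidal subcategory of $\regRep(\G)$.

\begin{Corollary}\label{cor:translation}
Let $\lambda\in\Lambda$ and $M\in\Rep_0(\G)$.
\begin{enumerate}
\item The inclusion $T_0^\lambda M\to T(\lambda)\otimes M$ and the projection $T(\lambda)\otimes M\to T_0^\lambda M$ are invertible in $\regRep(\G)$.
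\item The functors $T_0^\lambda$ and $T_\lambda^0$ preserve singular modules, and $(T_0^\lambda M)_\reg\cong T_0^\lambda(M_\reg)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Up to the braiding, (1) is the case $N=T(\lambda)$ of Theorem \ref{thm:linkage}. A translate of a module is a direct summand of a tensor product with that module, so translation preserves singular modules by Corollary \ref{cor:ideal}. Being quasi-inverse equivalences, $T_0^\lambda$ and $T_\lambda^0$ then also preserve regular indecomposable modules. This proves (2).
\end{proof}

Theorem \ref{thm:B} is the last assertion of the next result.

\begin{Theorem}\label{thm:translation}
Let $\lambda,\mu\in\Lambda$. There is a homomorphism
\[ T_0^\lambda M\otimes T_0^\mu N\longrightarrow\bigoplus_{\nu\in\Lambda}\big(T_0^\nu\,\pr_0(M\otimes N)\big)^{\oplus c_{\lambda,\mu}^\nu}, \]
natural in $M,N\in\Rep_0(\G)$, which is invertible in $\regRep(\G)$. Both sides have regular part isomorphic to $\bigoplus_\nu T_0^\nu\big((M\otimes N)_\reg\big)^{\oplus c_{\lambda,\mu}^\nu}$.
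\end{Theorem}
\begin{proof}
Fix a projection of $T(\lambda)\otimes T(\mu)$ onto $\bigoplus_\nu T(\nu)^{\oplus c_{\lambda,\mu}^\nu}$ along a negligible complement, and put $P=\pr_0(M\otimes N)$. Form the composite
\begin{align*}
T_0^\lambda M\otimes T_0^\mu N &\longrightarrow T(\lambda)\otimes M\otimes T(\mu)\otimes N \;\cong\; T(\lambda)\otimes T(\mu)\otimes M\otimes N\\
&\longrightarrow\bigoplus_{\nu\in\Lambda}\big(T(\nu)\otimes P\big)^{\oplus c_{\lambda,\mu}^\nu}
\longrightarrow\bigoplus_{\nu\in\Lambda}\big(T_0^\nu P\big)^{\oplus c_{\lambda,\mu}^\nu} ,
\end{align*}
in which the isomorphism comes from the braiding. The first and last arrows are built from the maps in Corollary \ref{cor:translation}(1). The middle arrow is the tensor product of the fixed projection with the projection $M\otimes N\to P$ from Theorem \ref{thm:linkage}. All of these are natural, and invertible in $\regRep(\G)$. Since $P_\reg\cong(M\otimes N)_\reg$, the last assertion follows from Lemma \ref{lem:regularpart} and Corollary \ref{cor:translation}(2).
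\end{proof}

The following two remarks are not needed for Theorems \ref{thm:A}--\ref{thm:C}.

\begin{Remark}
In \cite[Section 3]{Gru24}, the two principles are also stated with a twist by the stabilizer $\Omega$ of $C_\mathrm{fund}$ in $X\rtimes W_\mathrm{fin}$. These variants follow from the above and the computation in \cite[Lemma 1.1]{Gru24}, which we recall. By \cite[II.E.12]{Jan03},
\[ c_{\lambda,\mu}^\nu=\sum_{x\in W_\mathrm{aff}}\mathrm{sgn}(x)\dim T(\lambda)_{x\Cdot\nu-\mu} . \]
For $\omega=t_\gamma w\in\Omega$ and $a,b\in X$, we have $\omega\Cdot a-\omega\Cdot b=w(a-b)$. Replacing $x$ by $\omega x\omega^{-1}$ therefore gives $c_{\lambda,\omega\Cdot0}^{\omega\Cdot\nu}=c_{\lambda,0}^\nu=\delta_{\lambda,\nu}$. By Theorem \ref{thm:B} and the translation principle, a tensor product of modules in $\Rep_\lambda(\G)$ and $\Rep_{\omega\Cdot0}(\G)$ thus has its regular part in $\Rep_{\omega\Cdot\lambda}(\G)$. Consequently Corollary \ref{cor:translation} also holds for $T_{\omega\Cdot0}^{\omega\Cdot\lambda}=\pr_{\omega\Cdot\lambda}\big(T(\lambda)\otimes-\big)$. For $\omega,\omega'\in\Omega$, $M\in\Rep_{\omega\Cdot0}(\G)$ and $N\in\Rep_{\omega'\Cdot0}(\G)$, the proof of Theorem \ref{thm:translation} now applies with $P=\pr_{\omega\omega'\Cdot0}(M\otimes N)$. It yields the twisted natural transformation, and
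\[ \big(T_{\omega\Cdot0}^{\omega\Cdot\lambda}M\otimes T_{\omega'\Cdot0}^{\omega'\Cdot\mu}N\big)_\reg\cong\bigoplus_{\nu\in\Lambda}T_{\omega\omega'\Cdot0}^{\omega\omega'\Cdot\nu}\big((M\otimes N)_\reg\big)^{\oplus c_{\lambda,\mu}^\nu} . \]
\end{Remark}

\begin{Remark}
The functor $\sigma$ also shows that $M\otimes N$ is regular whenever $M$ and $N$ are. First let $\lambda,\mu\in\Lambda$. As $T_\lambda^0T(\lambda)\cong\kk$, the module $T(\mu)$ is a direct summand of $V\otimes T(\lambda)\otimes T(\mu)$ for some $V$, so $T(\lambda)\otimes T(\mu)$ is not negligible. Now $\sigma(M\otimes N)$ is represented by $\Cmin(M)\otimes\Cmin(N)$. Over $\Ver(\G)$, this complex has a non-zero term, and its differential vanishes by the proof of Lemma \ref{lem:kernel}. Hence $\sigma(M\otimes N)\neq0$.

For $\ell>h$, the quantum case of this statement is \cite[Remark 4.4]{Gru24}. The modular case is left open there, and follows for $\ell>h$ from \cite[Proposition 5.10]{BFRSW}. The argument above covers both cases, including $\ell=h$.
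\end{Remark}

\section{Decomposition of the regular quotient}\label{sec:decomposition}

For $\kk$-linear categories $\mathcal A$ and $\mathcal B$, the objects of $\mathcal A\boxtimes\mathcal B$ are the formal finite direct sums of pairs $A\boxtimes B$, and
\[ \Hom(A\boxtimes B,A'\boxtimes B')=\Hom_{\mathcal A}(A,A')\otimes_\kk\Hom_{\mathcal B}(B,B') . \]
A $\kk$-bilinear functor from $\mathcal A\times\mathcal B$ to an additive $\kk$-linear category extends to $\mathcal A\boxtimes\mathcal B$. If $\mathcal A$ and $\mathcal B$ are monoidal, then $\mathcal A\boxtimes\mathcal B$ carries the componentwise tensor product.

Negligible tilting modules are singular, so the inclusion of $\Tilt(\G)$ induces a monoidal functor $\Ver(\G)\to\regRep(\G)$. As in \cite[Section 6]{Gru24}, we obtain a $\kk$-linear functor
\[ \Theta\colon\Ver(\G)\boxtimes\regRep_0(\G)\longrightarrow\regRep(\G),\qquad T\boxtimes M\longmapsto T\otimes M . \]
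In any monoidal category with a braiding $b$, the isomorphisms
\[ \id\otimes b_{M,T'}\otimes\id\colon T\otimes M\otimes T'\otimes M'\longrightarrow T\otimes T'\otimes M\otimes M' \]
make the tensor product a strong monoidal functor \cite[Section 5]{JS93}. So $\Theta$ is strong monoidal, and Theorem \ref{thm:C} follows from our last result.

\begin{Theorem}
The functor $\Theta$ is an equivalence.
\end{Theorem}
\begin{proof}
Let $\mathcal P$ be the category of families $(M_\lambda)_{\lambda\in\Lambda}$ of modules in $\Rep_0(\G)$, with morphisms taken componentwise in $\regRep(\G)$. The functor
\[ J\colon\mathcal P\longrightarrow\Ver(\G)\boxtimes\regRep_0(\G),\qquad (M_\lambda)\longmapsto\bigoplus_{\lambda\in\Lambda}T(\lambda)\boxtimes M_\lambda \]
is fully faithful by \eqref{eq:schur}. It is essentially surjective, because every object of $\Ver(\G)$ is a direct sum of the $T(\lambda)$ and every object of $\regRep_0(\G)$ is isomorphic to its regular part. It remains to see that $\Theta J$ is an equivalence.

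By Corollary \ref{cor:translation}(1), $\Theta J$ is isomorphic to the first of the two functors
\[ (M_\lambda)\longmapsto\bigoplus_{\lambda\in\Lambda}T_0^\lambda M_\lambda,\qquad\qquad N\longmapsto\big(T_\lambda^0\,\pr_\lambda N\big)_{\lambda\in\Lambda} . \]
Both preserve singular modules by Corollary \ref{cor:translation}(2), so they are well defined between $\mathcal P$ and $\regRep(\G)$. By the translation principle, their composites are isomorphic to $\id_{\mathcal P}$ and to $\bigoplus_{\lambda\in\Lambda}\pr_\lambda$. The latter is isomorphic to the identity of $\regRep(\G)$ by Corollary \ref{cor:ideal}(2).
\end{proof}

\end{document}
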